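\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Asymptotic inverses]{The asymptotic inverse of the lift\\ of a positive map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson attached to every normal unital completely positive map $L$ of a von Neumann algebra $M$ a reversible system $(N,\alpha)$ and an equivariant map $E:N\to M$, characterized by the limits of the norms $\|\rho\circ L^n\|$. We show that this asymptotic lift reproduces the functionals $\rho\circ L^n$ themselves: there are normal unital completely positive maps $Q_n:M\to N$ such that
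$$
\lim_{n\to\infty}\|\rho\circ L^n-\rho\circ E\circ\alpha^n\circ Q_n\|=0,\qquad \rho\in M_*.
$$
No invariant state, separability or $\sigma$-finiteness is assumed, and the theorem holds equally in the category of positive maps. It therefore applies to every unital positive map of a $C^*$-algebra.

The maps $Q_n$ can be chosen independent of $n$ when $L$ has a faithful normal invariant state. For separable preduals, they can be so chosen for all $L$ with a given lift iff $\alpha$ is integrable. The theorem fails for general dual operator systems.
\end{abstract}
\maketitle

\section{Introduction}

A linear map of dual operator systems will be called {\em UP} if it is normal, unital and positive, and {\em UCP} if it is also completely positive. We write composition by juxtaposition. The letter $d$ stands for one of $1,2,\dots,\infty$, and $\infty$-positive means completely positive.

A UCP map $L$ of a finite-dimensional algebra is eventually reversible: there are an idempotent $Q$ and an automorphism $\alpha$ of its range such that $\|L^n-\alpha^nQ\|\to0$. Arveson found a substitute for $\alpha$ in general. By the main theorem of \cite{Arv}, every UCP map $L:M\to M$ has a unique {\em asymptotic lift}. This consists of an automorphism $\alpha$ of a dual operator system $N$ and a UCP map $E:N\to M$ with $E\alpha=LE$, subject to a nondegeneracy condition and to the formula
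\begin{equation}\label{norms}
\lim_{n\to\infty}\|\rho L^n\|=\|\rho E\|,\qquad\rho\in M_*,
\end{equation}
at all matrix levels. If $M$ is a von Neumann algebra, so is $N$. Arveson and St\o rmer \cite{AS} extended the construction to UP maps.

Formula (\ref{norms}) is an equality of numbers, and it does not say how to recover $\rho L^n$ from the reversible system. In Section 9.4 of \cite{Arv} Arveson asks whether it can be strengthened to
\begin{equation}\label{strong}
\lim_{n\to\infty}\|\rho L^n-\rho E\alpha^nQ\|=0,\qquad\rho\in M_*,
\end{equation}
where $E$ is an inclusion and $Q$ is a projection onto $N$. He shows that the CCR heat flow is a counterexample. The positive results known to us have restrictive hypotheses: almost periodicity in \cite{ArvI}, and in \cite[\S4]{AS} the identification of $N$ with a Jordan subalgebra of $M$ that is the range of a normal positive projection.

Our main result, Theorem \ref{main}, is that (\ref{strong}) holds for {\em every} UP map of {\em every} von Neumann algebra, once $Q$ is replaced by a sequence of UP maps $Q_n:M\to N$. These maps are as positive as $L$ is, they do not depend on $\rho$, and they invert $E$ asymptotically on both sides. Formula (\ref{norms}) is an immediate consequence. Theorems \ref{finite} and \ref{integrable} describe when the dependence on $n$ can be removed. Proposition \ref{counter} shows that von Neumann algebras cannot be replaced by dual operator systems.

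There is related work in the theory of statistical experiments. Lindqvist \cite{Lin} studied the convergence of finite Markov chains in Le Cam's distance, and Matsumoto \cite{Mat} proved such convergence for quantum processes on a fixed finite-dimensional space. For general von Neumann algebras, Kuramochi \cite{Kur} showed that a decreasing net of channels has an infimum in the randomization order. That is an order-theoretic statement, and it involves no approximation in norm.

Our starting point is the dual map of Accardi--Cecchini \cite{AC} and Petz \cite{Petz}; see \cite[\S2.1]{JL} for positive maps and \cite{HT} for its martingale theory. The idea of bounding the error of this map by the loss of a quadratic form is also known (see \cite{CS}). In Section \ref{S:dom} we use it to treat the functionals dominated by a single one. The main work lies in Section \ref{S:gen}, where domination is removed by passing to the graded system associated with a transfinite filtration. This step is needed for $C^*$-algebras, whose biduals are seldom $\sigma$-finite.

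\section{Asymptotic inverses}\label{S:inv}

Let $L:M\to M$ be a UP map. We use the model of its asymptotic lift constructed in \cite[\S3]{Arv} and \cite[\S2]{AS}. Thus $N$ is the dual operator system of all bounded sequences $y=(y_n)_{n\in\mathbb Z}$ in $M$ with $y_n=L(y_{n+1})$, and
$$
\alpha(y)_n=y_{n-1},\qquad E(y)=y_0 .
$$
The $k$th coordinate map is $E_k=E\alpha^{-k}$. The functionals $\rho E_k$, with $\rho\in M_*$ and $k\geq0$, form a linear space that separates the points of $N$. Hence they are norm-dense in $N_*$.

More generally, a {\em reversible lift} of a UCP map $L$ is any triple $(N,\alpha,E)$ in which $\alpha^{\pm1}:N\to N$ and $E:N\to M$ are UCP and $E\alpha=LE$. It is {\em nondegenerate} if the maps $E\alpha^{-n}$, $n\geq 0$, separate points.

\begin{defn}
An {\em asymptotic inverse} for a lift $(N,\alpha,E)$ of $L$ is a sequence of UP maps $Q_n:M\to N$, $n\geq0$, such that
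\begin{align}
\lim_{n\to\infty}\|\rho L^n-\rho E\alpha^nQ_n\|&=0,\qquad\rho\in M_*,\label{first}\\
\lim_{n\to\infty}\|\psi\alpha^n-\psi\alpha^nQ_nE\|&=0,\qquad\psi\in N_*.\label{second}
\end{align}
It is {\em stationary} if $Q_n$ does not depend on $n$.
\end{defn}

Since $E\alpha^n=L^nE$, these formulas say that $EQ_n$ tends to the identity along the orbits of $L$, and that $Q_nE$ does so along the orbits of $\alpha$.

\begin{thm}\label{main}
Let $L$ be a $d$-positive UP map of an arbitrary von Neumann algebra. Then its asymptotic lift has an asymptotic inverse consisting of $d$-positive maps. In particular, if $L$ is UCP then the $Q_n$ can be chosen UCP.
\end{thm}

The proof occupies Sections \ref{S:dom}--\ref{S:lim} and makes no use of (\ref{norms}). The next observation shows that Theorem \ref{main} contains Arveson's existence theorem for von Neumann algebras, and that it characterizes the asymptotic lift.

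\begin{prop}\label{char}
If a reversible lift of a UCP map has an asymptotic inverse consisting of UCP maps, then it is the asymptotic lift.
\end{prop}

\begin{proof}
From $E=L^nE\alpha^{-n}$ we have $\|\rho E\|\leq\|\rho L^n\|$, while (\ref{first}) gives $\|\rho L^n\|\leq\|\rho E\|+o(1)$. Formula (\ref{first}) passes entrywise to matrices, so (\ref{norms}) holds at every matrix level. If $E\alpha^{-n}(y)=0$ for all $n\geq0$, then (\ref{second}) gives $\psi(y)=\lim_n\psi\alpha^nQ_nE\alpha^{-n}(y)=0$ for every $\psi\in N_*$. Hence the lift is nondegenerate.
\end{proof}

Applying Theorem \ref{main} to a second adjoint removes normality as well.

\begin{cor}
Let $L$ be a unital $d$-positive map of a unital $C^*$-algebra $A$, and let $(N,\alpha,E)$ be the asymptotic lift of $L^{**}:A^{**}\to A^{**}$. There are unital $d$-positive maps $Q_n:A\to N$ such that
$$
\lim_{n\to\infty}\|\rho L^n-\rho E\alpha^nQ_n\|=0
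$$
for every bounded linear functional $\rho$ on $A$.\qed
\end{cor}

\section{Reversal of dominated systems}\label{S:dom}

The proof will take us outside the class of unital maps, and homogeneity in time plays no role in it. We therefore work in the following setting.

\begin{defn}
A {\em system} $T$ over a directed set $I$ consists of von Neumann algebras $M_i$, $i\in I$, and normal positive maps $T_{ij}:M_j\to M_i$, $i\leq j$, such that
$$
T_{ij}(\one)\leq\one,\qquad T_{ii}=\id,\qquad T_{ij}T_{jk}=T_{ik}.
$$
It is $d$-positive (or unital) if all the $T_{ij}$ are. An {\em orbit} is a net $\rho_i=\rho T_{ki}$, $i\geq k$, where $k\in I$ and $\rho\in (M_k)_*$; it is {\em positive} if $\rho\geq 0$. A net $\sigma_i\in(M_i)_*$, defined for large $i$, is an {\em asymptotic orbit} if
$$
\lim_i\,\sup_{j\geq i}\|\sigma_iT_{ij}-\sigma_j\|=0 .
$$
A family of contractions $R_{ji}:M_i\to M_j$, $i\leq j$, {\em reverses} $\sigma$ if
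$$
\lim_i\,\sup_{j\geq i}\|\sigma_jR_{ji}-\sigma_i\|=0 .
$$
\end{defn}

\begin{rem}[Approximation]\label{approx}
Positive subunital maps of $C^*$-algebras are contractions. Hence the asymptotic orbits of $T$ form a vector space that is closed under approximation with respect to $\limsup_i\|\sigma_i-\sigma'_i\|$. The same is true of the nets reversed by a given family $R$. An asymptotic orbit $\sigma$ is approximated in this sense by the orbits $(\sigma_kT_{ki})_{i\geq k}$ with $k$ large, and every orbit is a linear combination of positive ones.
\end{rem}

\begin{rem}[The self-polar form]\label{form}
Let $\psi$ be a faithful normal positive functional on $M$, with cyclic vector $\xi$ and modular conjugation $J$. Put
$$
s(a,x)=\langle x\xi,Ja\xi\rangle,\qquad a,x\in M.
$$
If $h$ is the density of $\psi$ in Haagerup's space $L^1(M)$, this is the trace of $h^{1/2}ah^{1/2}x$. We use the following standard facts of modular theory (see \cite{Wor,Tak}).
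\begin{enumerate}
\item[(a)] The form $s$ is bilinear and symmetric, and $s(\one,\cdot)=\psi$. On self-adjoint elements it is a real inner product with $s(a,a)\leq\psi(\one)\|a\|^2$.
\item[(b)] The map $a\mapsto s(a,\cdot)$ is injective and carries $\{a:0\leq a\leq\one\}$ onto $\{\rho\in M_*:0\leq\rho\leq\psi\}$. Its range is norm-dense in $M_*$.
\item[(c)] The form of $\Tr\otimes\psi$ on $M_m(\mathbb C)\otimes M$ takes the value $\Tr(bc)s(a,x)$ at $(b\otimes a,c\otimes x)$.
\item[(d)] If $f$ is a projection with $\psi(f\,\cdot)=\psi(\cdot\,f)$, then $s(faf,x)=s(a,fxf)$, and $s$ restricts on $fMf$ to the form of $\psi\restriction_{fMf}$.
\end{enumerate}
\end{rem}

\begin{lem}\label{petz}
Let $T$ be a $d$-positive system. Suppose there are faithful normal positive functionals $\psi_i$ on $M_i$, with forms $s_i$, such that $\psi_iT_{ij}=\psi_j$. Then the formula
\begin{equation}\label{dual}
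s_j(R_{ji}a,x)=s_i(a,T_{ij}x),\qquad a\in M_i,\ x\in M_j,
\end{equation}
defines unital $d$-positive maps $R_{ji}$ that reverse every asymptotic orbit.
\end{lem}

\begin{proof}
If $0\leq a\leq\one$ then $0\leq s_i(a,T_{ij}\,\cdot)\leq\psi_j$. By (b), formula (\ref{dual}) therefore defines a unique positive unital linear map, and uniqueness gives $R_{ji}R_{ik}=R_{jk}$. By (c), the same construction applied to $\id\otimes T_{ij}$ yields $\id\otimes R_{ji}$. So $R_{ji}$ is $d$-positive.

For self-adjoint $a\in M_i$ write $|a|_i=s_i(a,a)^{1/2}$. We claim that
\begin{equation}\label{contr}
|R_{ji}a|_j\leq|a|_i .
\end{equation}
The map $S=T_{ij}R_{ji}$ is symmetric for $s_i$ and contractive for the operator norm. If $|a|_i=1$, repeated use of the Schwarz inequality gives
$$
|Sa|_i^{2^m}\leq|S^{2^m}a|_i\leq\psi_i(\one)^{1/2}\|a\|,\qquad m=1,2,\dots.
$$
Hence $|Sa|_i\leq1$, and $|R_{ji}a|_j^2=s_i(a,Sa)\leq 1$, as claimed.

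By (b) and Remark \ref{approx}, it suffices to reverse the orbit of $\rho=s_k(b,\cdot)$ for self-adjoint $b\in M_k$. Put $b_i=R_{ik}b$, so that $\rho_i=s_i(b_i,\cdot)$. By (\ref{contr}), the numbers $c_i=|b_i|_i^2$ decrease to a limit $c$, and the form
$$
D(a,x)=s_i(a,x)-s_j(R_{ji}a,R_{ji}x)
$$
is positive semidefinite on the self-adjoint part of $M_i$. For $x=x^*$ we have $\rho_i(x)-\rho_j(R_{ji}x)=D(b_i,x)$. Moreover $D(b_i,b_i)=c_i-c_j$ and $D(x,x)\leq\psi_k(\one)\|x\|^2$. It follows that
$$
\|\rho_i-\rho_jR_{ji}\|^2\leq\psi_k(\one)(c_i-c),\qquad k\leq i\leq j,
$$
and the right side tends to zero.
\end{proof}

\section{Reversal of arbitrary systems}\label{S:gen}

In this section we show that the functionals $\psi_i$ can be dispensed with.

\begin{thm}\label{reverse}
For every $d$-positive system there is a family of subunital $d$-positive maps $R_{ji}$ that reverses all of its orbits.
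\end{thm}

One cannot simply add uncountably many orbits to form a weight, since they may all send mass into the same corner. Instead we arrange that mass moves in one direction only along a well-ordered family of corners. We then delete all transitions between different corners, and show that this does not affect the asymptotic behavior.

By a {\em cut} of $T$ we mean a family of projections $p_i\in M_i$ such that $T_{ij}(p_j)\leq p_i$. Its Peirce projections are the maps of $M_i$ given by
$$
P_i^0x=p_i^\perp xp_i^\perp,\qquad P_i^1x=p_ixp_i^\perp+p_i^\perp xp_i,\qquad P_i^2x=p_ixp_i .
$$

\begin{lem}\label{cut}
Let $p$ be a cut of a $d$-positive system $T$. Then the maps
$$
T^p_{ij}=\sum_{a=0}^2P_i^aT_{ij}P_j^a
$$
form a $d$-positive system. Every asymptotic orbit of $T$ is an asymptotic orbit of $T^p$, and every cut of $T$ that commutes with $p$ is a cut of $T^p$.
\end{lem}

\begin{proof}
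The map $T_{ij}$ carries $p_jM_jp_j$ into $p_iM_ip_i$. The positive map $P_i^0T_{ij}$ annihilates $p_j$, so by the Schwarz inequality for positive functionals it annihilates $p_jM_j+M_jp_j$. Thus $P^a_iT_{ij}P^b_j=0$ whenever $a<b$. For real $t\neq0$ put $v_i=p_i^\perp+tp_i$. Then
\begin{equation}\label{poly}
v_iT_{ij}(v_j^{-1}xv_j^{-1})v_i=\sum_{a\geq b}t^{a-b}P_i^aT_{ij}P_j^bx=T^p_{ij}x+tAx+t^2Bx,
\end{equation}
where $B=P_i^2T_{ij}P_j^0$ and $A=T_{ij}-T^p_{ij}-B$. The maps on the left are $d$-positive and satisfy the composition law. Letting $t\to0$, we find that the same is true of the $T^p_{ij}$. Also
$$
T^p_{ij}(\one)=p_i^\perp T_{ij}(p_j^\perp)p_i^\perp+T_{ij}(p_j)\leq\one .
$$
If $q$ is a cut commuting with $p$, the left side of (\ref{poly}) carries $q_jM_jq_j$ into $q_iM_iq_i$. Hence so does $T^p_{ij}$, and $q$ is a cut of $T^p$.

By Remark \ref{approx}, it remains to show that a positive orbit $\rho_i=\rho T_{ki}$ is an asymptotic orbit of $T^p$. The net $\rho_i(p_i)$ decreases, and therefore converges. Since $B$ is positive,
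$$
\delta:=\|\rho_iB\|=\rho_i\big(p_iT_{ij}(p_j^\perp)p_i\big)\leq\rho_i\big(p_i-T_{ij}(p_j)\big)=\rho_i(p_i)-\rho_j(p_j).
$$
So $\delta\to0$ as $i$ increases, uniformly in $j\geq i$. If $0\leq x\leq\one$, applying $\rho_i$ to (\ref{poly}) gives a polynomial in $t$ that is nonnegative on $\mathbb R$. Consequently
$$
|\rho_i(Ax)|^2\leq4\rho_i(T^p_{ij}x)\,\rho_i(Bx)\leq4\|\rho\|\delta .
$$
Splitting an arbitrary contraction into four positive ones, we obtain
$$
\|\rho_j-\rho_iT^p_{ij}\|=\|\rho_i(A+B)\|\leq8(\|\rho\|\delta)^{1/2}+\delta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
{\em Step 1: the filtration.} Enumerate all positive orbits as $\varphi^\gamma$, $\gamma<\kappa$, where $\kappa$ is an ordinal. Let $k_\gamma$ be the index at which $\varphi^\gamma$ starts, and put $\varphi_i^\gamma=0$ unless $i\geq k_\gamma$. Then $\varphi^\gamma_iT_{ij}\leq\varphi^\gamma_j$ for all $i\leq j$. Define
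$$
p_i^\gamma=\one-\bigvee_{\beta<\gamma}\supp\varphi_i^\beta\quad(\gamma\leq\kappa),\qquad
f_i^\gamma=p_i^\gamma-p_i^{\gamma+1}\quad(\gamma<\kappa).
$$
The projections $p^\gamma_i$ decrease with $\gamma$, start at $p_i^0=\one$, and are continuous at limit ordinals. For $\beta<\gamma$ we have $\varphi_i^\beta(T_{ij}p_j^\gamma)\leq\varphi_j^\beta(p_j^\gamma)=0$. Hence each $p^\gamma$ is a cut. A subprojection of $p_i^\gamma$ is annihilated by $\varphi_i^\gamma$ iff it lies under $p_i^{\gamma+1}$. Hence
\begin{equation}\label{supp}
\text{the restriction of $\varphi_i^\gamma$ to $p_i^\gamma M_ip_i^\gamma$ has support $f_i^\gamma$.}
\end{equation}
Finally, $p_i^\kappa=0$. We shall only use the weaker property
\begin{equation}\label{exhaust}
\lim_i\rho_i(p_i^\kappa)=0\quad\text{for every positive orbit }(\rho_i).
\end{equation}

For a finite set $F$ of ordinals less than $\kappa$, write
$$
f_i^F=\sum_{\gamma\in F}f_i^\gamma,\qquad C_i^Fx=f_i^Fxf_i^F,\qquad M_i^F=C_i^F(M_i).
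$$

{\em Step 2: every orbit concentrates on finitely many corners.} Let $\rho_i=\rho T_{ki}$ be a positive orbit, and put
$$
u(\gamma)=\lim_i\rho_i(p_i^\gamma)=\inf_i\rho_i(p_i^\gamma).
$$
The function $u$ is decreasing, and $u(\kappa)=0$ by (\ref{exhaust}). At a limit ordinal $\lambda$ we have $u(\lambda)=\inf_{\gamma<\lambda}u(\gamma)$, because each $\rho_i$ is normal and two infima commute. Transfinite induction now gives
$$
u(0)=\sum_{\gamma<\kappa}\big(u(\gamma)-u(\gamma+1)\big).
$$
So for $\epsilon>0$ there is a finite set $F$ with $\lim_i\rho_i(\one-f_i^F)<\epsilon$. By the Schwarz inequality,
\begin{equation}\label{tight}
\limsup_i\|\rho_i-\rho_iC_i^F\|\leq2(\|\rho\|\epsilon)^{1/2}.
\end{equation}

{\em Step 3: the graded systems.} Fix a nonempty finite set $F$, and list the ordinals $\gamma,\gamma+1$, $\gamma\in F$, as $\beta_1<\dots<\beta_m$. Apply Lemma \ref{cut} successively to the commuting cuts $p^{\beta_1},\dots,p^{\beta_m}$. This produces a $d$-positive system $T^F$ for which every orbit of $T$ is an asymptotic orbit.

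To compute $T^F$, consider the partition of unity
$$
q^0=\one-p^{\beta_1},\qquad q^l=p^{\beta_l}-p^{\beta_{l+1}}\quad(0<l<m),\qquad q^m=p^{\beta_m},
$$
where we suppress the index $i$. The Peirce projection $P^a$ of $p^{\beta_r}$ is the identity on $q^lMq^{l'}$ if exactly $a$ of the two numbers $l,l'$ are at least $r$, and it is zero there otherwise. As $r$ varies, these values of $a$ determine the unordered pair $\{l,l'\}$. It follows that $T^F_{ij}$ is the sum of the maps $P_iT_{ij}P_j$, where $P$ runs over the natural projections onto the spaces $q^lMq^{l'}+q^{l'}Mq^l$, $l\leq l'$.

Each $f^\gamma$, $\gamma\in F$, is one of the $q^l$. Therefore $T^F$ restricts to a $d$-positive system $G^F$ on the corners $M^F_i$, given by
\begin{equation}\label{graded}
G^F_{ij}=\sum_{\beta,\gamma\in F,\ \beta\leq\gamma}P_i^{\beta\gamma}T_{ij}P_j^{\beta\gamma}.
\end{equation}
Here $P_i^{\gamma\gamma}x=f_i^\gamma xf_i^\gamma$, and $P_i^{\beta\gamma}x=f_i^\beta xf_i^\gamma+f_i^\gamma xf_i^\beta$ for $\beta<\gamma$. The restrictions to $M_i^F$ of the terms of any orbit of $T$ form an asymptotic orbit of $G^F$. Formula (\ref{graded}) also shows that $G^F$ extends $G^{F'}$ when $F'\subseteq F$.

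Let $I_F$ be the directed set of those $i$ with $i\geq k_\gamma$ for all $\gamma\in F$. For $i\in I_F$, define
$$
\psi_i^F(x)=\sum_{\gamma\in F}\varphi_i^\gamma(f_i^\gamma xf_i^\gamma),\qquad x\in M_i^F .
$$
This functional is faithful by (\ref{supp}), and it commutes with each $f_i^\gamma$, $\gamma\in F$. If $\gamma\in F$ and $x\in f_j^\gamma M_jf_j^\gamma$, then $T_{ij}x\in p_i^\gamma M_ip_i^\gamma$, so (\ref{supp}) gives
$$
\varphi_i^\gamma\big(f_i^\gamma T_{ij}(x)f_i^\gamma\big)=\varphi_i^\gamma(T_{ij}x)=\varphi_j^\gamma(x).
$$
Thus $\psi_i^FG^F_{ij}=\psi_j^F$. Lemma \ref{petz}, applied over $I_F$, provides unital $d$-positive maps $R^F_{ji}:M_i^F\to M_j^F$ that reverse the asymptotic orbits of $G^F$.

{\em Step 4: assembling the maps $R^F$.} Let $F'\subseteq F$ and $i\in I_F$. For $a\in M_i^F$ and $x\in M_j^{F'}$, Remark \ref{form}(d) gives
$$
s_j^{F'}(C_j^{F'}R^F_{ji}a,x)=s_j^F(R_{ji}^Fa,x)=s_i^F(a,G^{F'}_{ij}x)=s_i^{F'}(C_i^{F'}a,G_{ij}^{F'}x).
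$$
Hence $C_j^{F'}R^F_{ji}=R^{F'}_{ji}C_i^{F'}$ on $M_i^F$.

Now fix $i\leq j$ and $x\in M_i$, and let $F$ increase through the finite subsets of $\{\gamma:k_\gamma\leq i\}$. The elements $R^F_{ji}C_i^Fx$ form a bounded net that is consistent under compression. They therefore converge weak$^*$ to an element $R_{ji}x$ of $M_j$. The map $R_{ji}$ is subunital and $d$-positive, and
\begin{equation}\label{glue}
C_j^FR_{ji}=R_{ji}^FC_i^F,\qquad i\in I_F,\ j\geq i.
\end{equation}

Let $(\rho_i)$ be a positive orbit of $T$. For each $F$, the family $R^F$ reverses the restrictions of the $\rho_i$ to $M_i^F$. By (\ref{glue}), $R$ reverses the net $(\rho_iC_i^F)$. By (\ref{tight}) and Remark \ref{approx}, $R$ reverses $(\rho_i)$, and hence every orbit.
\end{proof}

\section{Passage to the limit}\label{S:lim}

Weak$^*$ limits of normal maps need not be normal. The following familiar device (compare \cite[proof of Lemma 3.12]{GJ}) restores normality.

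\begin{lem}\label{normal}
Let $S$ be a subunital $d$-positive map from a von Neumann algebra $M$ to a dual operator system $N$. There is a $d$-positive UP map $\tilde S:M\to N$ such that
$$
\|\psi\tilde S-\sigma\|\leq2\|\psi S-\sigma\|
$$
for all normal states $\psi$ of $N$ and $\sigma$ of $M$.
\end{lem}

\begin{proof}
Let $\bar S:M^{**}\to N$ be the weak$^*$-continuous extension of $S$. It is $d$-positive by Kaplansky's theorem. Let $z\in M^{**}$ be the central projection with $M_*=zM^*$, and put $S_0(x)=\bar S(zx)$. Then $\psi S_0$ is the normal part of $\psi S$. So $S_0$ is normal, and $\|\psi S_0-\sigma\|\leq\|\psi S-\sigma\|$. Choose a normal state $\omega$ of $M$ and set
$$
\tilde S(x)=S_0(x)+\omega(x)(\one-S_0(\one)).
$$
The estimate follows because $\psi(\one-S_0(\one))=(\sigma-\psi S_0)(\one)$.
\end{proof}

The {\em limit} of a unital system $T$ is the dual operator system $N$ of all bounded families $y_i\in M_i$ with $y_i=T_{ij}y_j$. We write $E_i(y)=y_i$.

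\begin{thm}\label{limit}
Let $N$ be the limit of a unital $d$-positive system $T$. There are $d$-positive UP maps $S_i:M_i\to N$ such that
$$
\lim_i\|\rho T_{ki}-\rho E_kS_i\|=0,\qquad\lim_i\|\psi-\psi S_iE_i\|=0
$$
for all $k\in I$, $\rho\in(M_k)_*$ and $\psi\in N_*$.
\end{thm}

\begin{proof}
Take $R$ from Theorem \ref{reverse}, and let $\mathcal U$ be an ultrafilter on $I$ containing all the sets $\{j:j\geq i\}$. For $x\in M_i$ define
$$
S_i(x)_k=\lim_{j\to\mathcal U}T_{kj}R_{ji}(x)\qquad(\text{weak}^*).
$$
Since the connecting maps are normal, $S_i(x)\in N$. The map $S_i$ is subunital and $d$-positive, and for $\rho\in(M_k)_*$
$$
\|\rho T_{ki}-\rho E_kS_i\|\leq\sup_{j\geq i}\|\rho_i-\rho_jR_{ji}\|\to0 .
$$
By Lemma \ref{normal} we can make each $S_i$ normal and unital while retaining this limit for normal states $\rho$, and hence for all $\rho$.

If $\psi=\rho E_k$, then $\psi-\psi S_iE_i=(\rho T_{ki}-\rho E_kS_i)E_i\to0$. These functionals form a subspace of $N_*$ that separates points and is therefore dense. The second formula follows.
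\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $I=\{0,1,2,\dots\}$, $M_n=M$ and $T_{nm}=L^{m-n}$. The limit of this system is $N$, with $E_n=E\alpha^{-n}$. Put $Q_n=\alpha^{-n}S_n$. The two formulas of Theorem \ref{limit} become (\ref{first}) and (\ref{second}).
\end{proof}

\section{Stationary inverses}\label{S:st}

We now return to (\ref{strong}), where $Q:M\to N$ is allowed to be any UP map. For the asymptotic lift, (\ref{strong}) already implies that the constant sequence $Q$ is an asymptotic inverse. Indeed, for $\psi=\rho E_k$ it gives
\begin{equation}\label{shift}
\lim_{n\to\infty}\|\psi\alpha^nQ-\rho L^{n-k}\|=0 .
\end{equation}
Composing with $E$ yields (\ref{second}) for these $\psi$, and they are dense in $N_*$.

Let $e\in M$ be the supremum of the supports of the $L$-invariant normal states, with $e=0$ if there are none. Then $L(e^\perp)\leq e^\perp$, so the sequence $L^n(e)$ increases.

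\begin{thm}\label{finite}
Let $L$ be a $d$-positive UP map of a von Neumann algebra, with asymptotic lift $(N,\alpha,E)$.
\begin{enumerate}
\item[(i)] If $L^n(e)\uparrow\one$, then there is a $d$-positive stationary asymptotic inverse. This applies in particular when $L$ has a faithful normal invariant state.
\item[(ii)] Suppose that no nonzero positive element of $N$ is annihilated by all $\alpha$-invariant normal states. Then a stationary asymptotic inverse exists only if $L^n(e)\uparrow\one$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Repeat the proof of Theorem \ref{reverse}, taking for the $\varphi^\gamma$ only the constant orbits of the invariant normal states, with $k_\gamma=0$. Then $p^\kappa_n=e^\perp$, and (\ref{exhaust}) is our hypothesis. The projections $p_n^\gamma$ and the functionals $\psi_n^F$ no longer depend on $n$. Consequently $R_{mn}=R^{(m-n)}$ depends only on $m-n$.

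With a free ultrafilter $\mathcal U$, define $S:M\to N$ by
$$
S(x)_k=\lim_{r\to\mathcal U}L^{r-k}R^{(r)}(x),\qquad k\in\mathbb Z.
$$
Since $E\alpha^nS(x)=S(x)_{-n}$, we obtain
$$
\|\rho L^n-\rho E\alpha^nS\|\leq\sup_{r\geq0}\|\rho L^n-\rho L^{n+r}R^{(r)}\|\to0 .
$$
Lemma \ref{normal} now provides $Q$.

(ii) Let $Q$ be a stationary asymptotic inverse. By (\ref{shift}) and density, $\|\psi\alpha^nQL-\psi\alpha^{n+1}Q\|\to0$ for all $\psi\in N_*$. If $\psi$ is an $\alpha$-invariant normal state, it follows that $\psi Q$ is an $L$-invariant normal state. Moreover $\psi QE=\psi$ by (\ref{second}).

The decreasing limit $h=\lim_nL^n(e^\perp)$ is fixed by $L$, so the constant sequence $\hat h$ is a positive element of $N$. For every $\alpha$-invariant normal state $\psi$,
$$
\psi(\hat h)=\psi Q(h)\leq\psi Q(e^\perp)=0 .
$$
Hence $h=0$.
\end{proof}

For $N=\mathbb C$, part (ii) is the obstruction that Arveson found for the CCR heat flow. We next identify the reversible systems for which there is never any obstruction. Condition (ii) below is a form of integrability in the sense of Connes and Takesaki \cite{CT}. It holds, for example, for conjugation by the bilateral shift on $\mathcal B(\ell^2(\mathbb Z))$.

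\begin{thm}\label{integrable}
Let $\alpha$ be a $*$-automorphism of a von Neumann algebra $N$ with separable predual. The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $(N,\alpha,E)$ is the asymptotic lift of a UCP map of a von Neumann algebra with separable predual, it has a stationary UCP asymptotic inverse.
\item[(ii)] There is a positive element $a\in N$ with $\sum_{k\in\mathbb Z}\alpha^k(a)=\one$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\implies$(i): We use $a$ to measure the time approximately, and then apply the map $Q_k$ indicated by the measurement. Let $(Q_n)$ be a UCP asymptotic inverse for the lift of $L:M\to M$. Applying (\ref{first}) to $\rho L^l$ shows that $\|\rho L^n-\rho E\alpha^nQ_{n-l}\|\to0$ for each fixed $l\geq0$. Since $M_*$ is separable, a diagonal argument gives integers $r_n\to\infty$, with $r_0=1$ and $r_{n+1}-r_n\in\{0,1\}$, such that
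\begin{equation}\label{window}
\lim_{n\to\infty}\max_{0\leq l<r_n}\|\rho L^n-\rho E\alpha^nQ_{n-l}\|=0,\qquad\rho\in M_* .
\end{equation}
Let $g(n)=(g_k(n))_{k\geq0}$ be the unit vector in $\ell^2$ that is a positive multiple of the indicator function of $\{n-r_n+1,\dots,n\}$. Put $g(n)=g(0)$ for $n<0$. For each $l\in\mathbb Z$ we have $\|g(n+l)-g(n)\|\to0$ as $n\to\infty$.

The formula $\Phi(w)=\sum_mw(m)\alpha^{-m}(a)$ defines a UCP map of $\ell^\infty(\mathbb Z)$ into $N$. Put $b_k=\Phi(g_k)$. The Schwarz inequality gives $\sum_kb_k^2\leq\one$, so that
$$
S(x)=\sum_{k\geq0}b_kQ_k(x)b_k
$$
is a subunital completely positive map. Fix a normal state $\rho$ of $M$. Write $\psi_n=\rho E\alpha^n$, and let $\pi$ be the probability distribution $\pi(l)=\rho E(\alpha^{-l}(a))$ on $\mathbb Z$. By the Schwarz inequality again,
$$
\eta_n:=\sum_k\psi_n\big((b_k-g_k(n)\one)^2\big)\leq\sum_l\pi(l)\|g(n+l)-g(n)\|^2\to0 .
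$$
If $\xi$ is the cyclic vector of $\psi_n$, the vectors $(b_k\xi)_k$ and $(g_k(n)\xi)_k$ have norm at most $1$ and lie at distance $\eta_n^{1/2}$. Hence
$$
\Big\|\psi_nS-\sum_kg_k(n)^2\,\psi_nQ_k\Big\|\leq2\eta_n^{1/2}.
$$
Together with (\ref{window}), this gives $\|\rho L^n-\rho E\alpha^nS\|\to0$. Now apply Lemma \ref{normal}.

(i)$\implies$(ii): Fix a faithful normal state $\psi$ of $N$ and $0<\epsilon<1$. For $t=1,2,\dots$ let
$$
w(t)=\inf\Big\{\Big\|\sum_{|k|\leq t}\alpha^k(b)\Big\|:0\leq b\leq\one,\ \psi(b)\geq1-\epsilon\Big\}.
$$
We claim that this increasing sequence is bounded. Suppose it is not. Then we can choose an infinite set $Z=\{z_1<z_2<\cdots\}$ of positive integers, no two of them adjacent, so sparse that $r(t)=\#(Z\cap[0,2t])$ satisfies
\begin{equation}\label{sparse}
3(r(t)+1)<w(t)\quad\text{for all large }t.
\end{equation}

Consider the Markov chain on $\{0,1,2,\dots\}$ that moves from $j\notin Z$ to $j+1$, and from $j\in Z$ to $j+1$ or $j+2$ with equal probability. Let $P$ be its transition operator on $\ell^\infty$, and put $\nu_n=\delta_0P^n$. Then $\nu_n$ is carried by the interval $J_n=[n,n+r(n)]$.

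The chain skips no point of $Z$. Its passage times from $z_l$ to $z_{l+1}$ are independent, and equal $z_{l+1}-z_l$ or $z_{l+1}-z_l-1$ with equal probability. For two independent copies with arbitrary starting points, the difference of the hitting times of $z_l$ is thus, for large $l$, a lazy simple random walk on $\mathbb Z$. By recurrence the two copies meet almost surely. The coupling inequality gives
$$
\lim_{n\to\infty}\|\nu P^n-\nu(\one)\nu_n\|=0,\qquad\nu\in\ell^1 .
$$

Put $L=\alpha\otimes P$ on $N\bar\otimes\ell^\infty$, and $E(y)=y\otimes\one$. The maps $Q_n=\id\otimes\nu_n$ satisfy $Q_nE=\id$. They satisfy (\ref{first}) on product functionals, and hence on all normal functionals. By Proposition \ref{char}, $(N,\alpha,E)$ is the asymptotic lift of $L$.

Let $Q$ be the stationary inverse provided by (i), and put $c_n=Q(\one\otimes\chi_{J_n})$. Formula (\ref{strong}) with $\rho=\psi\otimes\delta_0$ shows that $\psi(\alpha^n(c_n))\to1$. So for large $t$ the positive contraction
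$$
b=\frac1t\sum_{n=1}^t\alpha^n(c_n)
$$
satisfies $\psi(b)\geq1-\epsilon$. No integer lies in more than $r(t)+1$ of the intervals $J_1,\dots,J_t$, so $c_1+\dots+c_t\leq(r(t)+1)\one$. Therefore
$$
\sum_{|k|\leq t}\alpha^k(b)\leq\frac1t\sum_{m=1-t}^{2t}\alpha^m(c_1+\dots+c_t)\leq3(r(t)+1)\one .
$$
This contradicts (\ref{sparse}), and the claim is proved.

By weak$^*$-compactness, for each $\epsilon$ there is now a positive contraction $b_\epsilon$ such that $\psi(b_\epsilon)\geq1-\epsilon$ and $\sum_{k\in\mathbb Z}\alpha^k(b_\epsilon)$ is bounded. Put $b=\sum_{j\geq2}\lambda_jb_{1/j}$, with $\lambda_j>0$ so small that $h=\sum_k\alpha^k(b)$ is bounded. Since $\psi$ is faithful, $b$ has support $\one$. As $b\leq h$, the operator $h$ is nonsingular and $b=h^{1/2}ah^{1/2}$ for some positive $a\in N$. Since $\alpha(h)=h$,
$$
h^{1/2}\Big(\sum_{|k|\leq t}\alpha^k(a)\Big)h^{1/2}\uparrow h\qquad\text{as }t\to\infty.
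$$
The range of $h^{1/2}$ is dense, so $\sum_k\alpha^k(a)=\one$.
\end{proof}

\section{An example and concluding remarks}

\subsection{Dual operator systems}
Asymptotic lifts exist for UCP maps of all dual operator systems. Asymptotic inverses do not.

\begin{prop}\label{counter}
There is a UCP map $L$ of a dual operator system with separable predual for which no sequence of UCP maps $Q_n$ satisfies {\rm(\ref{first})}.
\end{prop}

\begin{proof}
Let $G$ be a countable nonamenable group. Let $V\subseteq\mathcal B(\ell^2(G))$ be the von Neumann algebra of its left regular representation $\lambda$, with trace $\tau$. Choose finite sets $\{1\}=F_0\subseteq F_1\subseteq\cdots$ with union $G$, and let $p_j$ be the projection onto $\ell^2(F_j)$. Let $M$ be the $\ell^\infty$-direct sum of the finite-dimensional operator systems $p_jVp_j$, and define
$$
L(x)_j=p_jx_{j+1}p_j .
$$

Let $y=(y^n)_{n\in\mathbb Z}$ belong to the asymptotic lift $N$. For fixed $j$, the operators $y^n_{n+j}$, $n\geq0$, are the compressions of a single bounded operator $\pi_j(y)$ on $\ell^2(G)$. Its $(g,h)$ entry depends only on $gh^{-1}$, so $\pi_j(y)\in V$. The map $\pi_j:N\to V$ is completely positive, and $p_j\pi_j(y)p_j=E(y)_j$.

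Suppose that UCP maps $Q_n$ satisfy (\ref{first}). Let $\iota_m:V\to M$ be the completely positive map that places $p_mzp_m$ in the $m$th coordinate and zero in the others. Put $\Theta=\pi_j\alpha^nQ_n\iota_{n+j}$. For $z\in V$ we have
$$
p_j\Theta(z)p_j=(E\alpha^nQ_n\iota_{n+j}z)_j,\qquad p_jzp_j=(L^n\iota_{n+j}z)_j .
$$
Apply (\ref{first}) to the functionals $x\mapsto\langle x_j\delta_1,\delta_g\rangle$, $g\in F_j$. For each $j\geq1$ we can then choose $n$ so that the function
$$
u_j(g)=\langle\Theta(\lambda_g)\delta_1,\delta_g\rangle=\tau(\lambda_g^*\Theta(\lambda_g))
$$
is within $1/j$ of $1$ on $F_j$. It is positive definite, because $u_j(g^{-1}h)=\tau(\lambda_g\Theta(\lambda_g^*\lambda_h)\lambda_h^*)$ and $\Theta$ is completely positive. It vanishes outside $F_{n+j}F_{n+j}^{-1}$. Thus the constant function $1$ is a pointwise limit of finitely supported positive definite functions, and this forces $G$ to be amenable (see \cite[Theorem 2.6.8]{BO}).
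\end{proof}

\subsection{Other time parameters}
Theorem \ref{limit} applies without change to inhomogeneous sequences of UP maps. With $I=[0,\infty)$ it applies to one-parameter semigroups.

It also gives a reverse martingale theorem that requires no conditional expectations. Let $(M_i)$ be a decreasing net of unital von Neumann subalgebras of $M$, with intersection $M_\infty$. Taking the inclusions for the $T_{ij}$, we obtain UCP maps $S_i:M_i\to M_\infty$ such that
$$
\lim_i\|\rho\restriction_{M_i}-\rho S_i\|=0,\qquad\rho\in M_* .
$$

\begin{rem}[What remains open]
We do not assert that the maps $EQ_n$ are idempotent, and we obtain no rate of convergence in general. Theorems \ref{finite} and \ref{integrable} settle the existence of a stationary inverse for an individual map when $\alpha$ has a faithful family of invariant normal states, and, for UCP maps and separable preduals, when $\alpha$ is integrable. For other automorphisms we have no necessary and sufficient condition on an individual map $L$.
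\end{rem}

\end{document}
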